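\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{On the maximum of a semiflexible membrane\\ with general stiffness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian interface with precision operator $-\Delta+\kappa\Delta^2$ is studied on the lattice points of a Lipschitz domain of size $N$ in dimension $d\ge2$, with a stiffness $\kappa$ depending on $N$. We find the limit law of its maximum in all cases where the scaling limit of the interface is not a continuous function. The limit is a Gumbel law for $d\ge5$, and for $d=3,4$ if $\kappa=o(N^2)$. For $d=2$ and $\kappa=o(N^2)$ it is the limit law of the discrete Gaussian free field. For $d=4$ and $\kappa/N^2\to k\in(0,\infty]$ it is a randomly shifted Gumbel law. In dimension four the second term of the centring interpolates between that of independent variables and that of a branching random walk.
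\end{abstract}

\section{Introduction}

The subject of this paper is the random function $\varphi:\Z^d\to\R$, $d\ge2$, which vanishes outside $D_N=ND\cap\Z^d$ and whose values in $D_N$ have a density proportional to
\begin{equation}\label{model}
 \exp\big(-\tfrac12\langle\varphi,L\varphi\rangle\big),\qquad L=-\Delta+\kappa\Delta^2 .
\end{equation}
Here $D\subset\R^d$ is a bounded Lipschitz domain, $\Delta v(x)=\sum_{|y-x|=1}(v(y)-v(x))$, and the scalar product is that of $\ell^2(\Z^d)$. The stiffness $\kappa=\kappa_N\ge0$ may depend on $N$. This field is called the semiflexible membrane. We write
\[
 M_N=\max_{x\in D_N}\varphi_x,\qquad \ell=\max(1,\sqrt\kappa),
\]
\[
 \lambda=\sqrt{2d},\qquad m(n)=\lambda\log n-\frac3{2\lambda}\log\log n .
\]
The term $\kappa\Delta^2$ dominates at distances below $\ell$, and the term $-\Delta$ at distances above $\ell$.

The law of $M_N$ is well understood when only one of the two terms is present. For the free field ($\kappa=0$) in dimension two, convergence to a randomly shifted Gumbel law was proved by Bramson, Ding and Zeitouni \cite{BDZ}; see \cite{BL} for general domains. Schweiger \cite{Sc} proved the same for the membrane model ($L=\Delta^2$) in a four-dimensional cube, using the criterion of Ding, Roy and Zeitouni \cite{DRZ}. Above these critical dimensions the limit is a Gumbel law (Chiarini, Cipriani and Hazra \cite{CCH}).

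For $\kappa$ depending on $N$, Cipriani, Dan and Hazra \cite{CDH} determined the scaling limit of $\varphi$ in smooth domains. If $d\le3$ and $\kappa$ is at least of order $N^2$, the limit is a continuous function and their theorem yields the limit of $M_N$. They left the maximum in the other cases as an open problem. Hwang \cite{Hw} recently estimated the covariance for $d=2$ when $\kappa$ is a power of $N$. That paper again leaves the maximum open, and points out that the known arguments do not apply directly because the field is not log-correlated at short distances. For the mollified continuum free field this difficulty was treated by Acosta \cite{Ac}.

We settle these remaining cases. Two kinds of behaviour occur. For the first, let $d\ge5$, or let $d\in\{3,4\}$ and $\kappa=o(N^2)$. Denote by $\sigma^2$ the variance of the infinite-volume field and by $\Psi$ the tail of the standard normal law, and define $u=u_N$ by
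\begin{equation}\label{defu}
 \vartheta N^d\,\Psi(u)=1,\qquad
 \vartheta=\begin{cases}
 \min\big(1,\ell^{-1}\log(N/\ell)\big)^3,& d=3,\\
 \log(N/\ell)/\log N,& d=4,\\
 1,& d\ge5.
 \end{cases}
\end{equation}
We show in Section 4 that $u(M_N/\sigma-u)-c_N$ converges to the Gumbel law for a bounded sequence $c_N$.

The second kind is treated in Section 6. If $d=2$ and $\kappa=o(N^2)$, then $\sqrt{2\pi}\,M_N-m(N/\ell)$ has, up to a bounded deterministic shift, the same limit law as for the free field. If $d=4$ and $\kappa/N^2\to k\in(0,\infty]$, then $\sqrt{8\pi^2\kappa}\,M_N-m(N)$ converges to a randomly shifted Gumbel law.

In dimension four the two results together give, for $N^\eps\le\ell\le CN$,
\begin{equation}\label{interp}
 \sqrt{8\pi^2\kappa}\,M_N=\sqrt{\frac{\log\ell}{8\log N}}
 \Big(8\log N-\frac32\log\log N+\log\log\big(3+\tfrac N\ell\big)\Big)+O_{\PP}(1).
\end{equation}
So the factor $1/2$ of independent variables passes continuously into the factor $3/2$ of a branching random walk as $\log(N/\ell)$ decreases from order $\log N$ to order one. An interpolation of this type was found for a hierarchical model by Schmidt and Kistler \cite{SK}.

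All our estimates are uniform in $\kappa$. They come from treating the two factors of $L=-\Delta(1-\kappa\Delta)$ separately. The Gumbel law is deduced from a tail estimate which is sharp only up to constants (Section 3), by means of Ehrhard's inequality. In the second kind of behaviour we reduce the problem to the criterion of \cite{DRZ}. For $d=2$ this reduction requires a convexity argument which removes the scales below $\ell$.

The sequence $c_N$ is computed in the Appendix, except when $d=4$ and $\kappa=N^{2-o(1)}=o(N^2)$. In that case we prove the limit law and the boundedness of $c_N$, but we do not identify $c_N$.

\section{The crossover length}

The letters $C,c$ denote positive constants independent of $N$ and $\kappa$, and $A\asymp B$ means $cB\le A\le CB$. We put $V_n=\{0,\dots,n-1\}^d$ and $\log_+=\max(\log,0)$, and $\nabla$ stands for first differences of lattice functions.

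\begin{definition}
a) The model is called \emph{weakly correlated} if $d\ge5$, or if $d\in\{3,4\}$ and $\kappa=o(N^2)$.

b) The model is called \emph{critical} if $d=2$ and $\kappa=o(N^2)$, or if $d=4$ and $\kappa/N^2\to k\in(0,\infty]$.

In both cases we put $\ell_0=\ell$ if $d\le4$ and $\kappa=o(N^2)$, and $\ell_0=1$ otherwise. We set $T=N/\ell_0$, so that $T\to\infty$.
\end{definition}

\begin{remark}
a) After passing to a subsequence, the only other possibility is $d\le3$ and $\kappa/N^2\to k\in(0,\infty]$. This is the case covered by \cite{CDH}.

b) Other normalizations of \eqref{model} amount to multiplying $\varphi$ and $\kappa$ by constants. Removing from $D_N$ a boundary layer of bounded width changes nothing in the proofs.
\end{remark}

The symbol of $-\Delta$ is $\mu(\xi)=\sum_j(2-2\cos\xi_j)\asymp|\xi|^2$ on $[-\pi,\pi]^d$. We have
\[
 \frac1{\mu+\kappa\mu^2}=\frac1\mu-\frac1{\mu+1/\kappa}=\int_0^\infty w(t)e^{-t\mu}\,dt,\qquad w(t)=1-e^{-t/\kappa},
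\]
with $w=1$ for $\kappa=0$. Let $p_t$ be the kernel of $e^{t\Delta}$, and put
\begin{equation}\label{defa}
 a(x)=\int_0^\infty w(t)\big(p_t(0)-p_t(x)\big)dt .
\end{equation}
Then $La=-\delta_0$. For $d\ge3$ the infinite-volume field is the stationary Gaussian field with covariance
\[
 \Gamma(x)=\int_0^\infty w(t)p_t(x)\,dt=\sigma^2-a(x)\ge0 .
\]
The Fourier formula for $p_t$ gives the following standard estimates, the first for $t>0$ and the others for $t\ge1$:
\begin{equation}\label{heat}
\begin{gathered}
 p_t(x)\le C(1+t)^{-d/2}e^{-|x|/\sqrt{1+t}},\qquad |\nabla p_t(x)|\le Ct^{-(d+1)/2},\\
 p_t(0)-p_t(x)\asymp t^{-d/2}\min(1,|x|^2/t),\qquad |p_t(x)-\bar p_t(x)|\le Ct^{-d/2-1}.
\end{gathered}
\end{equation}
Here $\bar p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$.

\begin{lemma}\label{kernel}
Let $x\in\Z^d\setminus\{0\}$.

{\rm(i)} Put $A(s)=s$ for $d=3$, $A(s)=\log(1+s)$ for $d=4$ and $A(s)=1$ for $d\ge5$. Then
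\[
 a(x)\asymp\ell^{-2}A\big(\min(|x|,\ell)\big),\qquad\sigma^2\asymp\ell^{-2}A(\ell),\qquad\Gamma(x)\le C|x|^{2-d}.
\]
For $d\ge5$ we also have $\Gamma(x)\le C\sigma^2|x|^{4-d}$.

{\rm(ii)} If $d=4$ and $\kappa\ge1$, then $8\pi^2\kappa\,a(x)=\log\min(|x|,\ell)+O(1)$ and $8\pi^2\kappa\sigma^2=\log\ell+O(1)$.

{\rm(iii)} If $d=2$, then $2\pi a(x)=\log_+(|x|/\ell)+O(1)$, and $|\nabla a|\le C/\ell$ everywhere.
\end{lemma}

\begin{proof}
We have $w(t)\le\ell^{-2}$ for $t\le1$ and $w(t)\asymp\min(1,t/\ell^2)$ for $t\ge1$. By \eqref{heat},
\[
 a(x)\asymp\int_1^\infty\min(1,t/\ell^2)\min(1,|x|^2/t)\,t^{-d/2}dt .
\]
This gives the estimate of $a$ in (i), and that of $\sigma^2$ on letting $|x|\to\infty$. The bounds on $\Gamma$ follow from the first estimate in \eqref{heat}, together with $w\le1$ and $w\le\ell^{-2}(1+t)$, respectively.

In (ii) we have $\kappa w(t)=t+O(t^2/\kappa)$ and $\kappa w(t)\le\min(t,\kappa)$. By \eqref{heat}, $8\pi^2\kappa a(x)$ therefore differs by $O(1)$ from the integral of $8\pi^2t\bar p_t(0)=1/(2t)$ over $1\le t\le\min(|x|^2,\kappa)$. In the same way, $2\pi a(x)$ in (iii) differs by $O(1)$ from the integral of $1/(2t)$ over $\ell^2\le t\le|x|^2$. Finally, for $d=2$,
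\[
 |\nabla a|\le C\ell^{-2}+C\int_1^\infty\min(1,t/\ell^2)t^{-3/2}dt\le C/\ell .\qedhere
\]
\end{proof}

There is no maximum principle for $L$. We replace it by a mean value formula whose kernel is bounded independently of $\kappa$. Polynomials of the Laplacian are used in a similar way to construct finite range decompositions; see \cite{Ba}.

\begin{lemma}\label{mean}
For $R\ge2d+4$ and $\kappa\ge0$ there is an even function $\rho$ on $\Z^d$, supported in $|x|\le R$, such that
\begin{equation}\label{rho}
 |\hat\rho(\xi)|\le C(1+R|\xi|)^{-d-2}\qquad(\xi\in[-\pi,\pi]^d)
\end{equation}
and $v(x)=(\rho*v)(x)$ whenever $Lv=0$ in the ball of radius $R$ about $x$. The constant depends only on $d$. In particular, $|\rho|+R|\nabla\rho|\le CR^{-d}$.
\end{lemma}

\begin{proof}
Put $n=\lfloor R/(d+2)\rfloor$. With $\mu=4d\sin^2\theta$, let
\[
 q_0(\mu)=\Big(\frac{\sin n\theta}{n\sin\theta}\Big)^{2d+4}=\prod_{j=1}^{n-1}\Big(1-\frac\mu{\mu_j}\Big)^{d+2},\qquad\mu_j=4d\sin^2\frac{j\pi}n .
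\]
Then $|q_0(\mu)|\le C(1+R^2\mu)^{-d-2}$ on $[0,4d]$. Put $q(\mu)=q_0(\mu)(1+\beta\mu)$, where $\beta=0$ if $\kappa=0$, and $\beta=\kappa\big(1-1/q_0(-1/\kappa)\big)$ otherwise. In the second case
\[
 0\le\beta\le\kappa\log q_0(-1/\kappa)\le(d+2)\sum_j\mu_j^{-1}\le CR^2 .
\]
Hence the kernel $\rho$ of $q(-\Delta)$ satisfies \eqref{rho}. The degree of $q$ is at most $R$, and $q=1$ at the zeros $0$ and $-1/\kappa$ of $\mu+\kappa\mu^2$. Thus $1-q(-\Delta)=q_1(-\Delta)L$ with a polynomial $q_1$ of degree less than $R$. This proves the mean value formula.
\end{proof}

For a finite set $A\subset\Z^d$ let $\varphi^A$ be the field \eqref{model} vanishing outside $A$. Its covariance $G_A$ satisfies
\begin{equation}\label{var}
 \langle f,G_Af\rangle=\sup\{2\langle f,v\rangle-\langle v,Lv\rangle:\ v=0\text{ outside }A\}.
\end{equation}
Let $A\subset A'$, where $A'=\Z^d$ is allowed for $d\ge3$. Then $G_{A'}-G_A$ is positive semidefinite and is annihilated by $L$ in $A$. So we can realize the fields in such a way that
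\begin{equation}\label{markov}
 \varphi^{A'}=\varphi^A+\psi,\qquad L\psi=0\text{ in }A,
\end{equation}
with a centred Gaussian field $\psi$ independent of $\varphi^A$. Considering the sign of $\psi$ at a maximizer of $\varphi^A$, we obtain
\begin{equation}\label{sym}
 \PP(\max\nolimits_E\varphi^A>t)\le2\,\PP(\max\nolimits_E\varphi^{A'}>t)\qquad(E\subset A).
\end{equation}

We use the inequalities of Slepian, Sudakov--Fernique, Dudley and Borell in their usual forms (see \cite{Li}). We also need the following results on log-correlated fields.

\begin{definition}
a) A centred Gaussian field $Y$ on $V_n$ is called \emph{$\alpha$-logarithmic} if
\[
 \big|\Cov(Y_x,Y_y)-\log n+\log_+|x-y|\,\big|\le\alpha\qquad(x,y\in V_n).
\]

b) A \emph{randomly shifted Gumbel law} is a law with distribution function $y\mapsto\E\exp(-Ze^{-\lambda y})$, where $0<Z<\infty$ almost surely.
\end{definition}

\begin{theorem}[{\cite{DRZ}, Proposition 1.1, Theorems 1.2--1.4, Remark 1.6, Lemma 2.2}]\label{drz}
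Let $Y=Y^n$ be $\alpha$-logarithmic on $V_n$, and let $M=\max Y$. The following statements hold, with constants depending only on $\alpha$ and $d$.

{\rm(i)} $\E M=m(n)+O(1)$, and $M-m(n)$ is tight as $n\to\infty$.

{\rm(ii)} For $z\ge1$ the probability $\PP(M>m(n)+z)$ is at most $Cze^{-\lambda z-z^2/(C\log n)}$. For $1\le z\le\sqrt{\log n}$ it is at least $cze^{-\lambda z}$.

{\rm(iii)} $\PP(\max_AY>m(n)-t)\le C(|A|/n^d)^{1/2}e^{\lambda t}$ for $A\subset V_n$ and $t\ge0$.

{\rm(iv)} Suppose that for all $x,y\in\Z^d$
\begin{align*}
 \Cov(Y^n_{\lfloor nz\rfloor+x},Y^n_{\lfloor nz\rfloor+y})-\log n&\to F(z)+g(x,y),\\
 \Cov(Y^n_{\lfloor nz\rfloor},Y^n_{\lfloor nz'\rfloor})&\to h(z,z'),
\end{align*}
locally uniformly in $z\in(0,1)^d$ and in pairs $z\ne z'$, where $F$ and $h$ are continuous. Then $M-m(n)$ converges to a randomly shifted Gumbel law. Up to a translation, this law depends only on $F$ and $h$.
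\end{theorem}

Our comparison field is a variant of the modified branching random walk of \cite{BZ}. Let $W_1,W_2,\dots$ be independent centred stationary Gaussian fields, where $W_i$ has covariance $\prod_{l\le d}(1-e^{-i}|x_l|)_+$. Put $W^{(j)}=W_1+\dots+W_j$. This field has variance $j$, and
\begin{equation}\label{ref}
 \Var(W^{(j)}_x-W^{(j)}_y)=2\min(j,\log_+|x-y|)+O(1).
\end{equation}
It is $\alpha$-logarithmic on boxes of side comparable to $e^j$, and it remains so after adding independent normal variables of a fixed variance at the sites. By the Sudakov--Fernique inequality and Theorem \ref{drz}(i), every centred Gaussian field $Y$ on a subset of $V_n$, $n\ge3$, therefore satisfies
\begin{equation}\label{SF}
 \Var(Y_x-Y_y)\le2\log_+|x-y|+\alpha\ \text{ for all }x,y\quad\Longrightarrow\quad\E\max Y\le m(n)+C(\alpha).
\end{equation}

\section{The basic tail estimate}

In this section and the next the model is weakly correlated. Let $X$ be the stationary field with covariance $r=\Gamma/\sigma^2$. Put $\tau=\log(1+\ell)$ if $d=4$, and $\tau=1$ otherwise. Lemma \ref{kernel} and \eqref{defu} give
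\begin{gather}
 0\le r(x)\le\frac{C\ell_0}{\tau|x|},\qquad1-r(x)\ge c\qquad(|x|\ge\ell_0),\label{decay}\\
 u^2\asymp\tau+\log T\le C\tau\log T.\label{usize}
\end{gather}

Let $B_1,\dots,B_J$ be disjoint finite sets such that $r(x-y)\le\eps<1$ whenever $x$ and $y$ lie in different sets. Let $M^*$ be the largest of $J$ independent variables distributed as $\max_{B_i}X$, and let $\omega$ be an independent standard normal variable. Slepian's inequality gives, in the stochastic order,
\begin{equation}\label{decouple}
 \sqrt{1-\eps}\,M^*+\sqrt\eps\,\omega\ \preceq\ \max_{B_1\cup\dots\cup B_J}X\ \preceq\ M^* .
\end{equation}
The second inequality uses only $r\ge0$.

\begin{theorem}\label{tail}
Let $S=\lceil\ell_0\log^3T\rceil$. For large $N$ and $|y|\le\sqrt{\log T}$,
\[
 \PP\big(\max\nolimits_{V_S}X>u+y/u\big)\asymp(S/N)^de^{-y},
\]
with constants independent of $y$.
\end{theorem}

\begin{proof}
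Put $v=u+y/u$. Then $v\sim u$ and $\Psi(v)\asymp e^{-y}\Psi(u)$. So we have to show that
\begin{equation}\label{goal}
 \PP(\max\nolimits_{V_S}X>v)\asymp\vartheta S^d\Psi(v).
\end{equation}
Let $K$ be a large constant, to be fixed shortly.

\emph{First case: $d\ne4$, or $d=4$ and $\log T\ge K\tau$.} Put $b=\lceil\ell/u^2\rceil$ if $d=3$, and $b=1$ otherwise. Then $\vartheta\asymp b^{-d}$. Considering $X_0+X_x$, we obtain
\[
 \PP(X_0>v,\,X_x>v)\le\Psi\Big(v\sqrt{2/(1+r(x))}\Big)\le\Psi(v)e^{-v^2(1-r(x))/4}.
\]
We claim that
\begin{equation}\label{Sigma}
 \Sigma:=\sum_{x\in b\Z^d,\ 0<|x|_\infty<S}e^{-v^2(1-r(x))/4}\le C .
\end{equation}
By \eqref{decay}, the terms with $|x|\ge\ell_0$ contribute at most $C(S/b)^de^{-cu^2}$. For $d\ne4$ this tends to zero because $S/b\le C\log^4T$. For $d=4$ it tends to zero if $K$ is large, because $S\le CT^{1/K}\log^3T$. For $|x|<\ell_0$, Lemma \ref{kernel} shows that $v^2(1-r(x))$ is at least $c|x|/b$ if $d=3$, and at least $cK\log(1+|x|)$ if $d=4$. So \eqref{Sigma} holds for a large $K$, which we now fix.

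The second moment inequality for the number of points $x\in V_S\cap b\Z^d$ with $X_x>v$ gives
\begin{equation}\label{second}
 \PP(\max\nolimits_{V_S}X>v)\ge\frac{(S/b)^d\,\Psi(v)}{1+\Sigma}.
\end{equation}
This is the lower bound in \eqref{goal}.

For the upper bound it suffices to show that $\PP(\max_{V_b}X>v)\le C\Psi(v)$, and we may assume $d=3$ and $b>1$. Write
\begin{equation}\label{regress}
 X_x=r(x)X_0+X'_x,\qquad\Xi=u\max\nolimits_{V_b}X'\ge0,
\end{equation}
where $X'$ is independent of $X_0$. We have $X'_0=0$ and $\Var(X'_x-X'_y)\le C|x-y|/\ell$. The inequalities of Dudley and Borell give
\begin{equation}\label{Xi}
 \PP(\Xi>t)\le C\exp\big(-ct^2\ell/(bu^2)\big),
\end{equation}
and here $bu^2\le2\ell$. Since $\max_{V_b}X\le\max(X_0,0)+\Xi/u$, it follows that
\begin{equation}\label{cell}
 \PP(\max\nolimits_{V_b}X>v)\le\PP(\Xi>uv/2)+C\Psi(v)\,\E e^{2\Xi}\le C\Psi(v).
\end{equation}

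\emph{Second case: $d=4$ and $\log T<K\tau$.} Now $\ell$ is large and $u^2\asymp\log N\asymp\tau$. Put $s^2=8\pi^2\kappa\sigma^2=\tau+O(1)$ and $Y=sX$. By Lemma \ref{kernel}(ii), $Y$ is $\alpha$-logarithmic on $V_{\lfloor\ell\rfloor}$ with an absolute constant $\alpha$. The estimate for this cube is contained in the next lemma, whose proof we postpone. For branching random walks, sharper estimates of this kind are proved in \cite{CL}.

\begin{lemma}\label{moderate}
Fix $C_0$. If $\ell$ is large, $1\le z\le C_0\tau$ and $t=m(\lfloor\ell\rfloor)+z$, then
\[
 \PP(\max\nolimits_{V_{\lfloor\ell\rfloor}}Y>t)\asymp\frac z\tau\,\ell^4\,\Psi(t/s).
\]
\end{lemma}

We apply the lemma with $t=sv$, allowing $|y|\le2\sqrt{\log T}$. By \eqref{defu},
\begin{align*}
 t^2/\tau&=v^2+O(1)=8\log N-3\log\tau+O(\sqrt{\log T}),\\
 m(\lfloor\ell\rfloor)^2/\tau&=8\log\ell-3\log\tau+O(1).
\end{align*}
Subtracting, we find $z\asymp\log T$, that is, $z/\tau\asymp\vartheta$. Thus the maximum of $X$ over a cube of side $\lfloor\ell\rfloor$ exceeds $v$ with probability comparable to $\vartheta\ell^4\Psi(v)$. A union bound gives the upper estimate in \eqref{goal}.

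For the lower estimate, choose $J\asymp(S/\ell)^4$ such cubes in $V_S$ at mutual distances at least $\ell$. By \eqref{decay} we may use \eqref{decouple} with $\eps=C/\tau$, and we obtain
\[
 \PP(\max\nolimits_{V_S}X>v)\ge\tfrac12\PP\big(M^*>v/\sqrt{1-\eps}\big).
\]
Since $v/\sqrt{1-\eps}=v+O(1/u)$ and $\vartheta S^4\Psi(v)\to0$, the right-hand side is at least $c\vartheta S^4\Psi(v)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{moderate}]
Here $\lambda^2/2=4$, and
\[
 \ell^4\Psi(t/s)\asymp\Pi:=\tau^{-1/2}e^{4\tau-t^2/2\tau}.
\]
For $z\le\sqrt\tau/2$ we have $\Pi\asymp\tau e^{-\lambda z}$, and the assertion is Theorem \ref{drz}(ii). So let $z>\sqrt\tau/2$. Put $\theta=t/\tau$ and $\delta=\theta-\lambda$. Then $\theta$ is bounded, $\delta\asymp z/\tau$ and $\delta^{-2}\le9\tau$.

We begin with the upper bound. Put $j=\lfloor\delta^{-2}/20\rfloor\le\tau/2$. If $j<2$, then $\delta\ge c$ and the union bound suffices. Otherwise cover $V_{\lfloor\ell\rfloor}$ by at most $Ce^{4(\tau-j)}$ cubes of side $\lceil e^j\rceil$. On one such cube, add to $W^{(j)}$ independent normal variables of a fixed variance, so large that the increments of the sum dominate those of $Y$. Let $M'$ be the maximum of this sum. By Slepian's inequality, the maximum of $Y$ on the cube is stochastically smaller than $M'+\omega'$, where $\omega'$ is an independent normal variable of variance $\tau-j+O(1)$.

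An exponential change of measure gives, for all real $t'$,
\[
 \PP(\omega'>t')\le C\tau^{-1/2}e^{-\theta t'+\theta^2(\tau-j)/2}.
\]
Theorem \ref{drz}(ii), together with $\theta\ge\lambda$ and $\delta^2j\le1$, gives
\[
 \E e^{\theta M'}\le Cj^{-3/2}e^{\theta\lambda j}\Big(1+\int_1^\infty\zeta e^{\delta\zeta-\zeta^2/(Cj)}d\zeta\Big)\le Cj^{-1/2}e^{\theta\lambda j}.
\]
Take $t'=t-M'$ and sum over the cubes. The probability in the lemma is then at most $Cj^{-1/2}e^{-\delta^2j/2}\,\Pi\le C\delta\,\Pi$, as required.

We turn to the lower bound. Choose an integer $p=\tau+O(1)$ with $p\le s^2$. By \eqref{ref} there is a fixed integer $b_0$ such that the increments of $x\mapsto Y_{b_0x}$ dominate those of $W^{(p)}$ on $V'=V_{\lfloor\ell/b_0\rfloor}$. Add one independent normal variable to $W^{(p)}$ to equalize the variances. Slepian's inequality shows that the probability in the lemma is at least $\frac12\PP(\max_{V'}W^{(p)}>t)$. Consider the events
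\[
 A_x=\{W^{(p)}_x>t,\ \ W^{(i)}_x\ge\lambda i\text{ for all }i\le p\}\qquad(x\in V').
\]
Given $W^{(p)}_x=t'\in(t,t+1)$, the sequence $W^{(i)}_x-\lambda i$ is a Brownian bridge from $0$ to $t'-\lambda p\asymp z$, observed at integer times. Its first step exceeds $1$ with probability at least $c$. After such a step it stays positive with probability at least $1-e^{-2(t'-\lambda p)/p}\ge c\delta$. Hence $\sum_x\PP(A_x)\ge c\delta\,\Pi$.

For $y\ne x$ let $i=\min(p,\lfloor\log|x-y|_\infty\rfloor)$. Given $x$, each value of $i$ occurs for at most $Ce^{4i}$ points $y$. The values of $W_1,\dots,W_i$ at $y$ are independent of $A_x$. Therefore
\[
 \PP(A_x\cap A_y)\le\PP(A_x)\,q_i,\qquad q_i=\PP(\mathcal S_l\ge\lambda l\text{ for all }l\le i),
\]
where $\mathcal S$ is a standard Gaussian random walk. A change of measure and the Spitzer--Baxter identity (\cite{Fe}, Chapter XVIII) give
\[
 \sum_{i\ge0}e^{4i}q_i=\sum_{i\ge0}\E\big[e^{-\lambda\mathcal S_i};\,\mathcal S_1,\dots,\mathcal S_i\ge0\big]
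 =\exp\sum_{l\ge1}\frac1l\,\E\big[e^{-\lambda\mathcal S_l};\,\mathcal S_l\ge0\big].
\]
This is finite because the last expectation is $O(l^{-1/2})$. The second moment inequality now yields $\PP(\bigcup_xA_x)\ge c\sum_x\PP(A_x)\ge c\delta\,\Pi$.
\end{proof}

\section{The Gumbel law}

Theorem \ref{tail} determines the tail only up to constants. To improve it we use a consequence of Ehrhard's inequality \cite{Eh}: if $M$ is the maximum of a nondegenerate Gaussian vector, then $v\mapsto\Psi^{-1}(\PP(M>v))$ is concave.

\begin{lemma}\label{ratio}
Put $y_N=\log\big[(N/S)^d\,\PP(\max_{V_S}X>u)\big]$. This sequence is bounded, and for every $y\in\R$
\[
 (N/S)^d\,\PP\big(\max\nolimits_{V_S}X>u+(y_N+y)/u\big)\to e^{-y}.
\]
\end{lemma}

\begin{proof}
Put $\Lambda=d\log(N/S)$ and $I_N(y)=-\log\PP(\max_{V_S}X>u+y/u)-\Lambda$. Then $y_N=-I_N(0)$. By Theorem \ref{tail}, $|I_N(y)-y|\le C$ for $|y|\le\sqrt{\log T}$.

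The function $q(t)=\Psi^{-1}(e^{-t})$ satisfies $q'(t)\sim(2t)^{-1/2}$ as $t\to\infty$. Since $\Lambda\to\infty$, it follows that
\[
 \sqrt{2\Lambda}\,\big(q(\Lambda+I_N(y))-q(\Lambda)\big)=I_N(y)+o(1)
\]
locally uniformly in $y$. The left-hand side is concave in $y$. So every subsequence of $(I_N)$ has a further subsequence which converges locally uniformly to a concave function $I$ with $|I(y)-y|\le C$ on all of $\R$. Such a function equals $y$ plus a constant. Consequently $I_N(y)-I_N(0)\to y$ locally uniformly, which is the assertion.
\end{proof}

\begin{theorem}\label{gumbel}
Let the model be weakly correlated, and let $u$ be given by \eqref{defu}. Then, with the bounded sequence $c_N=y_N+\log|D|$,
\[
 \PP\big(u(M_N/\sigma-u)-c_N\le y\big)\to\exp(-e^{-y})\qquad(y\in\R).
\]
\end{theorem}

\begin{proof}
We first consider the stationary field. Let $U\subset\R^d$ be bounded, with $|U|>0$ and $|\partial U|=0$, and let $M(U)$ be the maximum of $X$ over $NU\cap\Z^d$. We claim that
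\begin{equation}\label{stat}
 \PP\big(u(M(U)-u)-y_N\le y\big)\to\exp(-|U|e^{-y}).
\end{equation}
By Lemma \ref{ratio}, this holds with $M(U)$ replaced by the largest of $J\sim|U|(N/S)^d$ independent copies of $\max_{V_S}X$. The set $NU\cap\Z^d$ is covered by $(1+o(1))|U|(N/S)^d$ disjoint translates of $V_S$. It also contains $(1-o(1))|U|(N/S)^d$ translates at mutual distances at least $\ell_0\log^2T=o(S)$. For the latter family we may take $\eps=C/(\tau\log^2T)$ in \eqref{decouple}, and then $\eps u^2\to0$ by \eqref{usize}. The two inequalities in \eqref{decouple} now give \eqref{stat}.

Next write $\sigma X=\varphi+\psi$ as in \eqref{markov}, and suppose that $\overline U\subset D$. Lemma \ref{mean} with $R=cN$ gives $\psi=\rho*\psi$ on $NU$. For finitely supported $f$ we have
\[
 \Var\langle f,\psi\rangle\le\langle f,\Gamma*f\rangle=(2\pi)^{-d}\int\frac{|\hat f|^2}{\mu+\kappa\mu^2}\,d\xi .
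\]
We use \eqref{rho} and bound the denominator below by $c|\xi|^2$ if $d=3,4$, and by $c\ell^2|\xi|^4$ if $d\ge5$. Put $E_N=N^{2-d}$ in the first case and $E_N=\ell^{-2}N^{4-d}$ in the second. Then, for $x,x'\in NU$,
\[
 \Var\psi_x\le CE_N,\qquad\Var(\psi_x-\psi_{x'})\le CE_N|x-x'|^2/N^2 .
\]
Comparing with Lemma \ref{kernel}(i), we obtain
\[
 \Var\psi_x\le\eps'\sigma^2,\qquad\Var(\psi_x-\psi_{x'})\le2\eps'a(x-x'),\qquad\eps'=\frac C{\tau T}.
\]
Note that $\eps'u^2\to0$. The second bound means that
\[
 \Var(\varphi_x-\varphi_{x'})\ge(1-\eps')\Var(\sigma X_x-\sigma X_{x'}).
\]
Let $x^*$ be the maximizer of $\varphi$ in $NU$. The Sudakov--Fernique inequality gives $\E\varphi_{x^*}\ge(1-\eps')\sigma\,\E M(U)$. Moreover $\E M(U)\le Cu$, by a union bound if $d\ge4$ and by Dudley's inequality if $d=3$.

Since $\psi$ is independent of $x^*$, the variable $\psi_{x^*}$ has mean zero and variance at most $\eps'\sigma^2$. The difference $\sigma M(U)-\varphi_{x^*}-\psi_{x^*}$ is nonnegative, and its expectation is at most $C\eps'\sigma u$. Hence $u(M(U)-\varphi_{x^*}/\sigma)\to0$ in probability. So \eqref{stat} also holds for the maximum of $\varphi/\sigma$ over $NU$.

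Finally, by \eqref{sym} and \eqref{stat},
\[
 \limsup_{N\to\infty}\PP\Big(\max_{N(D\setminus U)}\varphi/\sigma>u+(y_N+y)/u\Big)\le2|D\setminus U|e^{-y}.
\]
Letting $U$ increase to $D$ completes the proof.
\end{proof}

\section{The Green function}

We now pass to the critical case. For $d=2$ we assume in addition that $\kappa\to\kappa_\infty\in[0,\infty]$. Nothing in this section requires $N$ to be an integer. Put
\[
 \nu=2\pi\quad(d=2),\qquad\nu=8\pi^2\kappa\quad(d=4),\qquad K_N(x)=\log T-\nu a(x).
\]
By Lemma \ref{kernel},
\begin{equation}\label{KN}
 K_N(x)=\log T-\log_+(|x|/\ell_0)+O(1)\qquad(|x|\le CN).
\end{equation}
We shall observe the field on a lattice $b\Z^d$. If $d=2$ and $\kappa_\infty=\infty$, we fix $\eta\in(0,\frac12)$ and take $b=\lceil\eta\ell\rceil$. In the other cases $b=1$. The ratio $b/\ell_0$ always has a positive limit.

\begin{lemma}\label{Klim}
The functions $K_N(\lfloor Nz\rfloor)$ converge locally uniformly in $z\ne0$ to a continuous function $K(z)$. For $d=2$ the function $K(z)+\log|z|$ is constant. Moreover, $\nu a(bx)$ converges for every $x\in\Z^d$.
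\end{lemma}

\begin{proof}
We write $K_N(x)$ as
\[
 \Big[\log T-\nu\int_0^{N^2}w(t)p_t(0)\,dt\Big]+\nu\int_0^\infty w(t)\big(p_t(x)-1_{t>N^2}\,p_t(0)\big)dt .
\]
In the second term put $x=\lfloor Nz\rfloor$ and $t=N^2s$. By \eqref{heat} and dominated convergence, it tends locally uniformly to
\[
 \int_0^\infty w_\infty(s)\big(\bar p_s(z)-1_{s>1}\,\bar p_s(0)\big)ds .
\]
Here $w_\infty=2\pi$ if $d=2$, so that the integral equals $-\log|z|$ plus a constant. If $d=4$, then $w_\infty(s)=8\pi^2k(1-e^{-s/k})$, to be read as $8\pi^2s$ for $k=\infty$.

It remains to see that the bracket converges. For $d=4$, the difference $8\pi^2\int_0^{N^2}tp_t(0)dt-\log N$ converges by \eqref{heat}. The correction coming from $|\kappa w(t)-t|\le t^2/\kappa$ converges after the same substitution. For $d=2$ and $\kappa_\infty<\infty$, both $2\pi\int_0^{N^2}p_t(0)dt-\log T$ and $\int_0^{N^2}e^{-t/\kappa}p_t(0)dt$ converge. For $d=2$ and $\kappa_\infty=\infty$, replacing $p_t$ by $\bar p_t$ costs $O(\ell^{-2}\log\ell)$. The substitution $t=\kappa s$ then turns the bracket into
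\[
 \log T-\frac12\int_0^{T^2}(1-e^{-s})\frac{ds}s+o(1),
\]
which converges.

In this last case the same substitution gives
\[
 \nu a(bx)\to\frac12\int_0^\infty(1-e^{-s})\big(1-e^{-\eta^2|x|^2/4s}\big)\frac{ds}s .
\]
For $b=1$ the convergence of $\nu a(x)$ follows by dominated convergence in \eqref{defa}.
\end{proof}

\begin{theorem}\label{green}
Put $H_N(x,y)=\nu G_{D_N}(x,y)-K_N(x-y)$. If $x/N$ and $y/N$ stay in a compact subset of $D$, then
\begin{equation}\label{Hbound}
 |H_N(x,y)|+N|\nabla_xH_N(x,y)|\le C .
\end{equation}
The functions $H_N(\lfloor Nz\rfloor,\lfloor Nz'\rfloor)$ converge locally uniformly on $D\times D$ to a continuous function $H$. For $d=2$ the sum $K(z-z')+H(z,z')$ is $2\pi$ times the Dirichlet Green function of the Laplacian in $D$.
\end{theorem}

\begin{proof}
Write $G=G_{D_N}$. The function $H_N$ is annihilated by $L$ in $D_N$ in each variable. By Lemma \ref{mean} with $R=cN$,
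\begin{equation}\label{Hmean}
 H_N(x,y)=\sum_{x',y'}\rho(x-x')\big(\nu G(x',y')-K_N(x'-y')\big)\rho(y-y').
\end{equation}
For $v$ vanishing outside $D_N$, Poincar\'e's inequality gives $\langle v,-\Delta v\rangle\ge cN^{-2}\|v\|^2$, and hence also $\|\Delta v\|\ge cN^{-2}\|v\|$. So the operator norm of $\nu G$ is at most $CN^d$, for $d=2$ as well as for $d=4$. By \eqref{KN} we have $\sum_{|x|\le CN}|K_N(x)|\le CN^d$. Now \eqref{Hbound} follows from \eqref{Hmean} and $|\rho|+N|\nabla\rho|\le CN^{-d}$.

By the Arzel\`a--Ascoli theorem, it remains to prove convergence in the sense of distributions. For $K_N$ this follows from Lemma \ref{Klim} and \eqref{KN}. For $G$, let $f\in C_c^\infty(D)$ and $f_N=N^{-d}f(\cdot/N)$. We claim that
\begin{equation}\label{gammaconv}
 \nu\langle f_N,Gf_N\rangle=\sup_v\big\{2\langle f_N,v\rangle-\nu^{-1}\langle v,Lv\rangle\big\}
 \to\sup_{v\in H_0^{d/2}(D)}\Big\{2\int fv-\mathcal E(v)\Big\},
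\end{equation}
where
\[
 \mathcal E(v)=\frac1{2\pi}\int|\nabla v|^2\quad(d=2),\qquad
 \mathcal E(v)=\frac1{8\pi^2}\int\big(k^{-1}|\nabla v|^2+|\Delta v|^2\big)\quad(d=4).
\]
The equality is \eqref{var}. Inserting $v(\cdot/N)$ with $v\in C_c^\infty(D)$ gives the bound for the lower limit.

For the upper limit, note that the discrete maximizers have bounded energy $\nu^{-1}\langle v,Lv\rangle$. Regard them as step functions of $x/N$. They are bounded in $L^2(\R^d)$ together with their difference quotients up to order $d/2$, since $\|\Delta v\|=\|\nabla^2v\|$. A weak limit belongs to $H^{d/2}(\R^d)$ and vanishes outside $\overline D$. As $D$ is Lipschitz, it belongs to $H_0^{d/2}(D)$. Weak lower semicontinuity now proves \eqref{gammaconv}. Polarization gives the convergence of $\nu G$ and identifies the limit for $d=2$.
\end{proof}

\section{Convergence in the critical case}

Our second main result is the following.

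\begin{theorem}\label{critical}
{\rm a)} Let $d=4$ and $\kappa/N^2\to k\in(0,\infty]$. Then $\sqrt{8\pi^2\kappa}\,M_N-m(N)$ converges to a randomly shifted Gumbel law.

{\rm b)} Let $d=2$, $\kappa=o(N^2)$ and $\kappa\to\kappa_\infty\in[0,\infty]$. Then
\[
 \sqrt{2\pi}\,M_N-2\log(N/\ell)+\tfrac34\log\log(N/\ell)
\]
converges to a randomly shifted Gumbel law. This law is a translate of the one obtained for $\kappa=0$ in the same domain.
\end{theorem}

By passing to subsequences we see from b) that, for every sequence $\kappa=o(N^2)$, the maximum centred at its median has the same limit as for the free field. Letting $\kappa$ grow fast enough in a), we obtain the convergence theorem of \cite{Sc} for all Lipschitz domains. Formula \eqref{interp} follows from a), Theorem \ref{gumbel} and Lemma \ref{kernel}(ii).

The proof consists of three propositions and a concluding step. We use the following elementary fact twice. Suppose that for every $\eps>0$ a sequence of laws is eventually within L\'evy distance $\eps$ of a convergent sequence, with limit $P_\eps$. Then the original sequence converges to $\lim_{\eps\to0}P_\eps$. If the $P_\eps$ are randomly shifted Gumbel laws, so is their limit, by the continuity theorem for Laplace transforms.

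\medskip
\noindent\emph{Extension to a cube.} After an integer translation we have $\overline D\subset Q=(0,A)^d$ for some integer $A$. Let $\tilde\varphi$ be the field \eqref{model} for the domain $(-1,A+1)^d$, independent of $\varphi$, and let $\tilde H_N,\tilde H$ be its functions from Theorem \ref{green}. Take smooth functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ has compact support in $D$; we allow $\chi_1=0$. Put
\[
 Y_x=\sqrt\nu\,\big(\chi_1(x/N)\varphi_x+\chi_2(x/N)\tilde\varphi_x\big)\qquad(x\in V_{AN}).
\]
If $\chi_i$ and $\chi_i'$ denote the values at $x/N$ and $y/N$, then
\[
 \Cov(Y_x,Y_y)=(\chi_1\chi_1'+\chi_2\chi_2')K_N(x-y)+\chi_1\chi_1'H_N(x,y)+\chi_2\chi_2'\tilde H_N(x,y).
\]
The factor in front of $K_N$ is $1-O(|x-y|^2/N^2)$, and its gradient is $O((1+|x-y|)/N^2)$. From \eqref{KN}, \eqref{Hbound} and Lemma \ref{kernel}(iii) we obtain
\begin{equation}\label{covY}
 \Cov(Y_x,Y_y)=K_N(x-y)+O(1),\qquad|\nabla_x\Cov(Y_x,Y_y)|\le C/\ell\ \text{ if }d=2 .
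\end{equation}
The constants may depend on $\chi_1,\chi_2$. For a Lipschitz function $f$ on $\overline Q$ and an integer $j\ge1$ put
\[
 M^j(f)=\max\{Y_x-f(x/N):\ x\in V_{AN}\cap j\Z^d\}-m(T).
\]

\begin{proposition}\label{grid}
With $b$ as in Section 5, $M^b(f)$ converges to a randomly shifted Gumbel law. For $d=2$ this law is a translate of the limit of $M^1(f)$ for $\kappa=0$.
\end{proposition}

\begin{proof}
Put $n=\lceil AN/b\rceil$. Then $n/T$ has a positive limit, so $m(n)-m(T)$ converges. By \eqref{KN} and \eqref{covY}, the field $x\mapsto Y_{bx}$ is $\alpha$-logarithmic on $V_n$. By Lemma \ref{Klim} and Theorem \ref{green}, it satisfies the conditions of Theorem \ref{drz}(iv) with
\[
 F(z)=\chi_1(Az)^2H(Az,Az)+\chi_2(Az)^2\tilde H(Az,Az).
\]
For $d=2$ the function $h$ does not depend on $(\kappa_N)$ or $\eta$. The same is true of $F$ up to an additive constant, which can be absorbed in $g$.

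Now consider the centred field
\[
 Y^f_x=\Big(1-\frac{f(bx/N)}{m(n)}\Big)Y_{bx}\qquad(x\in V_n).
\]
It is again $\alpha$-logarithmic, with another $\alpha$. It satisfies the same conditions, with $F(z)$ replaced by $F(z)-2f(Az)/\lambda$ and with $g,h$ unchanged. Thus Theorem \ref{drz}(iv) applies to $Y^f$.

The fact that $n$ may skip or repeat values is harmless. Indeed, since $N$ may be real in Section 5, every large $n$ occurs for a suitable pair $(N,\kappa)$, and these pairs can be chosen with the same limit $k$ or $\kappa_\infty$. Any sufficiently sparse subsequence of the given fields can be inserted into this full sequence, and so has the same limit.

Finally,
\[
 Y^f_x=Y_{bx}-f(bx/N)+O\big(|Y_{bx}-m(n)|/m(n)\big).
\]
By Theorem \ref{drz}(i), $Y_{bx}-m(n)$ is tight at the maximizer of $Y^f_x$ and at that of $Y_{bx}-f(bx/N)$. So the difference of the two maxima tends to zero in probability.
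\end{proof}

\noindent\emph{Removal of the small scales.} This step is needed only if $b\ne1$.

\begin{proposition}\label{refine}
Let $d=2$ and $\kappa_\infty=\infty$. Then, with $C$ independent of $f$ and $\eta$,
\[
 \limsup_{N\to\infty}\E\big|M^1(f)-M^b(f)\big|\le C(1+\|f\|_\infty)\,\eta^{1/3}.
\]
\end{proposition}

\begin{proof}
Let $2\le j\le b$, $j'=\lceil j/2\rceil$ and $\theta=\sqrt{j/\ell}<1$. For $y\in V_{AN}\cap j'\Z^2$ put $\bar y=j\lfloor y/j\rfloor$ and
\[
 Y'_y=Y_{\bar y}+\theta^{-1}(Y_y-Y_{\bar y}).
\]
By \eqref{covY} we have $|\Cov(Y_y-Y_{\bar y},Y_x)|\le C\theta^2$ for all $x$. Hence
\[
 \Var(Y'_y-Y'_z)\le\Var(Y_{\bar y}-Y_{\bar z})+C\le2\log_+(|y-z|/j')+C .
\]
From \eqref{SF} we obtain $\E\max Y'\le m(T)+C\log(2\ell/j)$. Since $Y_y=(1-\theta)Y_{\bar y}+\theta Y'_y$, it follows that
\[
 \E M^{j'}(f)\le(1-\theta)\,\E M^j(f)+C\theta\big(\log(2\ell/j)+\|f\|_\infty\big)+C\,\mathrm{Lip}(f)\,j/N .
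\]
The lattice $j\Z^2$ contains a sublattice of spacing between $\ell$ and $2\ell$. On this sublattice $Y$ is $\alpha$-logarithmic, with $\alpha$ independent of $j$ and $\eta$. So $\E M^j(f)\ge-C-\|f\|_\infty$ by Theorem \ref{drz}(i), and therefore
\[
 \E M^{j'}(f)-\E M^j(f)\le C(1+\|f\|_\infty)(j/\ell)^{1/3}+C\,\mathrm{Lip}(f)\,j/N .
\]
We iterate this from $j=b$ until $j'=1$. The sum is geometric because $j'\le2j/3$. It remains to note that $b/N\to0$ and $M^1(f)\ge M^b(f)$.
\end{proof}

Letting $\eta\to0$, we conclude that Proposition \ref{grid} holds in all cases with $M^1(f)$ in place of $M^b(f)$.

\medskip
\noindent\emph{Removal of the boundary.}

\begin{proposition}\label{boundary}
For all $t,\eps>0$ there is an open neighbourhood $U$ of $\partial D$ such that
\[
 \limsup_{N\to\infty}\PP\Big(\max_{D_N\cap NU}\sqrt\nu\,\varphi>m(T)-t\Big)\le\eps .
\]
\end{proposition}

\begin{proof}
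By \eqref{sym} we may replace $\varphi$ by $\tilde\varphi$. So take $\chi_1=0$ and $\chi_2=1$. Let $U,U'$ be neighbourhoods of $\partial D$ with $\overline U\subset U'\subset Q$. Let $f$ be a Lipschitz function with $0\le f\le f_0$ which equals $0$ on $U$ and the constant $f_0$ outside $U'$. If $\max_{NU}Y>m(T)-t$, then at least one of the following events occurs:
\[
 M^1(0)>f_0-t-1,\qquad M^1(f)-M^b(f)>1,\qquad\max_{NU'\cap b\Z^d}Y>m(T)-t-1 .
\]
We make the upper limits of their probabilities small in this order. For the first event we choose $f_0$ large. For the second we choose $\eta$ small; by Proposition \ref{refine} this choice depends on $f$ only through $f_0$. For the third we use Theorem \ref{drz}(iii) and choose $\overline{U'}$ of small measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
Fix $\eps>0$ and a closed cube $Q_0\subset D$. By Theorem \ref{green}, the restriction of $\sqrt\nu\,\varphi$ to $NQ_0\cap b\Z^d$ is $\alpha$-logarithmic. So for large $t$ we have
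\[
 \liminf_{N\to\infty}\PP\big(\max\nolimits_{NQ_0}\sqrt\nu\,\varphi>m(T)-t\big)\ge1-\eps .
\]
Choose $U$ as in Proposition \ref{boundary} and disjoint from $Q_0$. Choose $\chi_1$ equal to $1$ near the compact set $D\setminus U$. Then choose $f_0$ such that $\limsup\PP(M^1(0)>f_0-t)\le\eps$. Finally, let $f$ be Lipschitz with $0\le f\le f_0$, such that $f=0$ on $D\setminus U$ and $f=f_0$ wherever $\chi_1\ne1$.

With probability at least $1-3\eps-o(1)$, both $\sqrt\nu\,\varphi$ and $Y-f(\cdot/N)$ exceed $m(T)-t$ somewhere in $N(D\setminus U)$ and nowhere outside this set. On this set they coincide. Hence
\[
 \liminf_{N\to\infty}\PP\big(\sqrt\nu\,M_N-m(T)=M^1(f)\big)\ge1-3\eps .
\]
Since $M^1(f)$ converges to a randomly shifted Gumbel law and $\eps$ is arbitrary, so does $\sqrt\nu\,M_N-m(T)$.

For $d=2$ the choices of $t,U,\chi_1,\chi_2,f$ can be made simultaneously for the given sequence $\kappa$ and for $\kappa=0$. The two limit laws of $M^1(f)$ are then translates of each other. Both converge as $\eps\to0$, so their limits are translates of each other too.
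\end{proof}

\appendix
\section*{Appendix. The exact centring}
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{theorem}{0}

The sequence $c_N$ in Theorem \ref{gumbel} can be expressed through constants of the type introduced by Pickands \cite{Pi}. The conditioning argument and the representation of these constants used below are classical; compare \cite{AC,DY}.

Let $\zeta$ be a centred Gaussian field on $\Z^d$ with $\zeta_0=0$ and $\Var(\zeta_x-\zeta_y)=2\gamma(x-y)$. We put
\[
 \Theta(\gamma)=\PP\big(\zeta_x\le\gamma(x)\text{ for all }x\in\Z^d\big).
\]
For $d=3,4$ let $g_d(x)=\int_0^\infty t\,(p_t(0)-p_t(x))\,dt$.

\begin{theorem}
Let the model be weakly correlated. Then $c_N=\log(|D|\vartheta^*/\vartheta)+o(1)$, where $\vartheta^*$ is given as follows.

{\rm a)} $\vartheta^*=1$ if $d\ge5$, or $d=4$ and $\log\ell=o(\log N)$, or $d=3$ and $\ell=o(\log N)$.

{\rm b)} $\vartheta^*=\Theta(64\pi^2g_4/\beta)$ if $d=4$ and $\log\ell/\log N\to\beta\in(0,1)$.

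{\rm c)} $\vartheta^*=\Theta(24\pi g_3/\beta)$ if $d=3$ and $\ell/\log N\to\beta\in(0,\infty)$.

{\rm d)} $\vartheta^*=\mathcal H\,(3\ell^{-1}\log T)^3$ if $d=3$ and $\ell/\log N\to\infty$. Here
\[
 \mathcal H=\lim_{\eta\to0}\eta^{-3}\,\Theta(\eta|\cdot|)\in(0,\infty).
\]
\end{theorem}

\begin{proof}
By the definition of $y_N$, it suffices to prove that
\[
 \PP(\max\nolimits_{V_S}X>v)\sim\vartheta^*S^d\Psi(v)\qquad\text{for }v=u+O(1/u).
\]
In case a) the estimates leading to \eqref{Sigma} show that $\Sigma\to0$, with $b=1$. So \eqref{second} and the union bound give the assertion.

In cases b) and c) put $b=1$, and let $\gamma$ be the argument of $\Theta$ in the statement. In case d) fix $\eta\in(0,1)$, and put $b=\lceil\eta\ell/(3\log T)\rceil$ and $\gamma(x)=\eta|x|$. Then
\begin{equation}\label{local}
 u^2(1-r(bx))=u^2a(bx)/\sigma^2\to\gamma(x)\qquad(x\in\Z^d).
\end{equation}
Indeed, \eqref{defa} and \eqref{heat} give $\kappa a(x)\to g_d(x)$. For $d=4$ we have $u^2\sim8\log N$ and $8\pi^2\kappa\sigma^2\sim\log\ell$. For $d=3$ we have $u^2\sim6\log T$ and $\sigma^2\sim1/(4\pi\ell)$, and also $\kappa a(x)\sim|x|/(8\pi)$ if $|x|\to\infty$ and $|x|=o(\ell)$.

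Let $B=V_S\cap b\Z^d$. Decomposing according to the position of the maximum, we get
\begin{equation}\label{argmax}
 \PP(\max\nolimits_BX>v)=\Psi(v)\sum_{x\in B}\PP\big(X_y\le X_x\text{ for all }y\in B\ \big|\ X_x>v\big).
\end{equation}
Translate $x$ to the origin and use \eqref{regress}. The inequality $X_y\le X_0$ becomes $X'_y\le(1-r(y))X_0$. Under the conditioning, $X_0/u\to1$ in probability. By \eqref{local}, the field $y\mapsto uX'_{by}$ converges to $\zeta$ in finite-dimensional distributions. We claim that
\begin{equation}\label{far}
 \lim_{R\to\infty}\limsup_{N\to\infty}\PP\big(X'_y>(1-r(y))v\text{ for some }y\in b\Z^d,\ Rb<|y|_\infty<S\big)=0 .
\end{equation}

For $d=3$ a single point $y$ contributes at most $e^{-v^2(1-r(y))/4}$, and the estimates leading to \eqref{Sigma} prove \eqref{far}. For $d=4$ put $s^2=8\pi^2\kappa\sigma^2$, consider the shell $e^j\le|y|_\infty<e^{j+1}$ with $j\le\log S$, and let $j'=\min(j,\tau)$. Note that $j'=(1-o(1))j$ uniformly. On this shell, the field $sX'$ has variance at most $2j+C$, and its expected maximum is at most $\lambda j+C$ by \eqref{SF}. The threshold is $s(1-r(y))v=(v/s)(j'+O(1))$, and $v/s\to\lambda/\sqrt\beta>\lambda$. By Borell's inequality the shell contributes at most $e^{-cj}$ for large $j$. This proves \eqref{far}.

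For fixed $R$, the points of $B$ within distance $Rb$ of the boundary of $V_S$ form a vanishing fraction of $B$. So \eqref{argmax} and \eqref{far} give
\begin{equation}\label{gridtail}
 \PP(\max\nolimits_BX>v)=(\Theta(\gamma)+o(1))\,(S/b)^d\,\Psi(v).
\end{equation}
This proves b) and c), the constants being positive by Theorem \ref{tail}.

In case d) put $\eps=\eta^{1/3}$. Now $bu^2/\ell\asymp\eta$ in \eqref{Xi}, and as in \eqref{cell} we obtain, for large $N$,
\begin{align*}
 \PP\big(X_0\le v-\eps/u,\ \max\nolimits_{V_b}X>v\big)&\le\PP(\Xi>uv/2)+C\Psi(v)\,\E[e^{2\Xi};\,\Xi>\eps]\\
 &\le C\Psi(v)\,e^{-c\eta^{-1/3}}.
\end{align*}
Apply \eqref{gridtail} at the levels $v$ and $v-\eps/u$, and write $\mathcal H_\eta=\eta^{-3}\Theta(\eta|\cdot|)$. We see that all limit points of
\[
 \frac{\PP(\max_{V_S}X>v)}{(3\ell^{-1}\log T)^3S^3\Psi(v)}
\]
lie between $\mathcal H_\eta$ and $e^\eps\mathcal H_\eta+C\eta^{-3}e^{-c\eta^{-1/3}}$. By Theorem \ref{tail} they are positive and finite. Letting $\eta\to0$, we conclude that both the quotient and $\mathcal H_\eta$ converge, and to the same limit.
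\end{proof}

\end{document}
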